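\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Rev}{\mathit{Rev}}

\title{Optimal Prior-Free Revenue in Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how much revenue a seller can guarantee in a social network when buyers learn about the sale only through invitations and nothing is known about their valuations. The information diffusion mechanism (IDM) avoids a deficit, but it can earn nothing even when many buyers value the item highly. We compare the revenue with the second highest valuation in the whole network, which a second price auction would earn if the seller could reach all $n$ buyers herself. For every $\varepsilon>0$, we give a randomized mechanism that is incentive compatible in expectation, is individually rational, never runs a deficit, and earns this benchmark within a factor of $(2+\varepsilon)\ln n+O_\varepsilon(1)$. It needs no knowledge of the valuations, the network or $n$. The constant $2$ is best possible: even if $n$ is known, the optimal factor is $2\ln n\pm O(\ln\ln n)$. We also determine, up to a constant factor, the cost of preserving the revenue of IDM, and extend the logarithmic guarantee to multiple items with XOS valuations.
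\end{abstract}

\section{Introduction}
The second price auction \cite{vickrey} earns the second highest valuation without any information about the buyers. This guarantee presumes that the seller can reach all of them. In a social network she reaches only her neighbors, and a buyer who passes on the news of the sale creates her own competition. The seller must therefore make invitations worthwhile, and it is natural to ask how much of the second price revenue she can keep while doing so.

Li, Hao, Zhao and Zhou \cite{idm} introduced this setting. They proved that their information diffusion mechanism (IDM) is individually rational and incentive compatible, and that its revenue is non-negative and at least that of the network version of VCG. Later work enlarged the class of such mechanisms \cite{cdm}, characterized incentive compatibility \cite{char}, showed that efficiency forces a deficit \cite{taka}, and treated multiple items \cite{comb}. The revenue guarantee of IDM can be empty, however: if the seller has a single neighbor, IDM earns zero whatever the valuations are. Work on optimal or approximately optimal revenue \cite{referral,pwm,huang} assumes known prior distributions. The recent randomized mechanisms of \cite{pdm} assume a known bound on the valuations, and their basic mechanism also earns zero on a line. For deterministic Sybil-proof mechanisms, worst-case guarantees are known to be impossible \cite{sybil}. We know of no earlier prior-free approximation of the second highest valuation that holds on all networks.

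We find the best possible guarantee of this kind, including its leading constant. Our contributions are the following.
\begin{itemize}
\item We show that every mechanism loses a factor of at least $2\ln n-2\ln\ln n-O(1)$, already on trees of depth three, and that deterministic mechanisms have no finite factor (Theorem~\ref{thm:lower}).
\item We propose the \emph{ticket diffusion mechanism} (TDM). It achieves the factor $(2+\varepsilon)\ln n+O_\varepsilon(1)$ on every network without knowing $n$, and $2\ln n+O(\ln\ln n)$ if $n$ is known (Theorems~\ref{thm:ic} and~\ref{thm:rev}).
\item We show that keeping a $1-\delta$ fraction of the revenue of IDM on every input makes the optimal factor $\Theta(\delta^{-1}\log n)$. No finite factor is possible for $\delta=0$ (Proposition~\ref{prop:trade} and Corollary~\ref{cor:mix}).
\item For $m$ items and XOS valuations, we achieve the factor $O(\log(n+m))$ when an upper bound $n$ on the number of buyers is known (Theorem~\ref{thm:xos}).
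\end{itemize}

TDM builds on several earlier ideas. Ordering the buyers by their distance from the seller, and compensating early buyers with a fraction of a high bid, appear in \cite{taka}. Selling along an exponential supply curve is due to Lavi and Nisan \cite{lavi}, whose guarantee depends on the range of the valuations. Buying back earlier promises is studied in \cite{bhk,cfmp}, and random markups of a competing bid in \cite{fu}. Offering a buyer her best price over all invitation sets that meet a quota comes from \cite{pwm}. The main work here is to pay for the buy-backs in a network of unknown size, while spending no more probability than the lower bound permits.

The next section defines the model. We then prove the impossibility results, present and analyze TDM, treat multiple items, and close with open questions.

\section{The Model}
We use the model of \cite{idm} and allow randomization. A seller $s$ has one item. Each buyer $i$ has a private valuation in $[0,\infty)$ and a private set of neighbors. The seller invites her own neighbors. An invited buyer either stays out, with utility zero, or submits a bid and invites a subset of her neighbors. A \emph{profile} consists of the bids $v_i$ of the participants and the directed graph of invitations among them and $s$. Every participant is reachable from $s$. If a buyer withdraws invitations, those who become unreachable drop out and all other actions stay the same.

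\begin{defn}
A \emph{mechanism} assigns to each profile winning probabilities $\pi_i\ge0$ with $\sum_i\pi_i\le1$ and expected payments $p_i\in\mathbb R$, measurably in the bids. A buyer with valuation $v$ has utility $\pi_iv-p_i$, and the \emph{revenue} is $\Rev=\sum_ip_i$. The mechanism is \emph{individually rational} (IR) if a truthful bid always gives non-negative utility. It is \emph{incentive compatible} (IC) if, in every network and whatever the others do, each buyer maximizes her utility by bidding truthfully and inviting all her neighbors.
\end{defn}

Thus incentives are measured in expectation over the coins of the mechanism. Let $v^{(2)}$ be the second highest bid. Throughout, a highest or second highest bid that does not exist is taken to be zero.

\begin{defn}
A mechanism is \emph{$\rho$-competitive for $n$ buyers} if $\Rev\ge v^{(2)}/\rho$ on every profile with at most $n$ participants.
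\end{defn}

As in \cite{idm}, let $d_i$ be the set of buyers $j$ such that every path from $s$ to $j$ contains $i$, so $i\in d_i$. Let $-d_i$ be the set of the remaining participants. The \emph{diffusion critical sequence} of $j$ is $C_j=\{i:j\in d_i\}$. Every simple path from $s$ to $j$ visits $C_j$ in the same order, and the sets $d_i$ strictly decrease along it.

Let $h_i$ be the distance from $s$ to $i$. We order the participants by distance, breaking ties by a fixed order of their names, and call the buyers before $i$ her \emph{predecessors}. Let $M_i$ and $U_i$ be the highest and second highest bids among them. Put $n_i=|{-d_i}|+1$ and, for $t\in-d_i$,
\[
w_{ti}=\begin{cases}\dfrac{n_i-n_t}{|C_i|-|C_t|}&\text{if }t\in C_i,\\[2mm]1&\text{otherwise.}\end{cases}
\]
Let $w_i=\max_t w_{ti}$, with $w_i=1$ if $-d_i$ is empty. The numbers $n_t$ strictly increase along $C_i$, so $1\le w_{ti}\le w_i\le n_i$.

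\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item[(a)] As long as $i$ participates, her action does not affect $h_i$, her predecessors and their order, $-d_i$, or the numbers $w_{ti}$. Her predecessors belong to $-d_i$.
\item[(b)] Every simple path from $s$ to $i$ has at most $n_i$ edges, and $h_t\le n_i$ for all $t\in-d_i$.
\item[(c)] For every buyer $j$ and every $x\ge1$, we have $\sum_{i\in C_j:\,n_i\le x}w_i\le x(2+\ln x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The objects in (a) are determined by the paths from $s$ of length at most $h_i$, the simple paths to members of $C_i$, and the paths that avoid a member of $C_i$. None of these uses an edge leaving $i$. A shortest path to a predecessor avoids $i$. Part (b) holds because the relevant paths lie within $-d_i\cup\{s,i\}$.

For (c), number the members of $C_j$ with $n_i\le x$ as $1,\dots,D$ in order. We may assume $D\ge1$, and then $D\le n_D\le x$. By definition,
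\[
w_i\le1+\sum_{u<i}\frac{n_{u+1}-n_u}{i-u}.
\]
Summing over $i$ gives at most $D+n_D(1+\ln D)$.
\end{proof}

\section{Revenue Limits in Social Networks}
We first show what no mechanism can do. We use the standard description of truthful bidding \cite{myerson}. Fix everything except one buyer's bid $x$ in an IR and IC mechanism. Her winning probability $\pi(x)$ is non-decreasing, and her truthful utility $u(x)=x\pi(x)-p(x)\ge0$ equals $u(0)+\int_0^x\pi$. We call $\sigma=\lim_{x\to\infty}\pi(x)$ her \emph{limiting probability}. It follows that
\begin{equation}\label{eq:myerson}
u(x)=\sigma x+o(x),\qquad p(x)=o(x),\qquad \Bigl(\frac{u(x)}x\Bigr)'=\frac{p(x)}{x^2}\quad\text{almost everywhere}.
\end{equation}

A buyer can be charged substantially more after an invitation only if her winning probability rises. It cannot rise by much after each of many invitations, so at some point the revenue has to come from the invited buyer. The next lemma measures how much probability this takes.

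\begin{lemma}\label{lem:leaf}
Consider an IR and IC mechanism that is $(1/\beta)$-competitive for $n$ buyers. Let $\Delta\ge1$ be an integer, and suppose buyer $a$ wins with probability $\omega$ in a tree with at most $n-\Delta$ buyers. If $(1-\omega)/\Delta<\gamma<\beta$, then
\[
\omega+\beta\ln(\beta/\gamma)\le1.
\]
Moreover, by changing the bid of $a$ and attaching at most $\Delta$ leaves to her, we obtain a profile in which a new leaf wins with probability at least $\beta\ln(\beta/\gamma)$.
\end{lemma}
\begin{proof}
Fix $\gamma_0$ with $(1-\omega)/\Delta<\gamma_0<\gamma$. Attach leaves to $a$ one at a time, as long as some bid of the next leaf raises the limiting probability of $a$ by more than $\gamma_0$, and give the leaf such a bid. This succeeds at most $\Delta-1$ times. Let $\sigma\ge\omega$ be the limiting probability when it stops, and attach the next leaf $b$. Write $(x,y)$ for the bids of $a$ and $b$. Then $\pi_a(x,y)\le\sigma+\gamma_0$ for all $x$ and $y$.

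Buyer $a$ may decline to invite $b$, so $u_a(x,y)\ge\sigma x-o(x)$ uniformly in $y$. Hence $p_a(x,y)\le\gamma_0x+o(x)$ uniformly in $y$. By IR, the buyers other than $a$ and $b$ pay at most the sum $B$ of their fixed bids. The revenue guarantee therefore gives
\[
p_b(x,y)\ge\beta y-\gamma x\qquad\text{for all large $x$ and all $y\le x$}.
\]
By \eqref{eq:myerson} and IR,
\[
\pi_b(x,x)=\frac{p_b(x,x)}x+\frac{u_b(x,x)}x\ge\beta-\gamma+\int_{\gamma x/\beta}^x\frac{\beta y-\gamma x}{y^2}\,dy=\beta\ln\frac\beta\gamma .
\]
This proves the second claim.

The revenue at bids $(0,x)$ is non-negative, so $u_a(0,x)=-p_a(0,x)\le p_b(0,x)+B=o(x)$. Since $\pi_a$ is monotone in the bid of $a$,
\[
x\,\pi_a(x,x)\ge u_a(x,x)-u_a(0,x)\ge\sigma x-o(x).
\]
The first claim follows from $\pi_a(x,x)+\pi_b(x,x)\le1$ as $x\to\infty$.
\end{proof}

\begin{theorem}\label{thm:lower}
If an IR and IC mechanism is $\rho$-competitive for $n\ge3$ buyers, with $\rho$ finite, then
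\[
\rho\ge2\ln n-2\ln\ln n-O(1),
\]
and the mechanism is not deterministic.
\end{theorem}
\begin{proof}
Let $\beta=1/\rho$ and $\Delta=\lfloor(n-1)/2\rfloor$. We claim that $\rho\ge2\ln(\Delta/\rho)$. This is trivial if $\rho\ge\Delta$. Otherwise take $1/\Delta<\gamma<\beta$. Apply Lemma~\ref{lem:leaf} to a network with one buyer, and then apply it again to the leaf that it produces. We obtain $2\beta\ln(\beta/\gamma)\le1$, and $\gamma\to1/\Delta$ gives the claim. Thus either $\rho>2\ln n$ or $\rho\ge2\ln(\Delta/(2\ln n))$, which proves the bound.

If two neighbors of the seller both bid $1$, the revenue is positive. In a deterministic mechanism one of them then wins with probability $1$, by IR. This contradicts Lemma~\ref{lem:leaf} with $\omega=\Delta=1$.
\end{proof}

The same lemma limits mechanisms that keep the revenue of IDM or of VCG. Both earn $\min\{v_1,v_2\}$ when the only buyers are two neighbors of the seller.

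\begin{prop}\label{prop:trade}
Suppose an IR and IC mechanism always earns at least $(1-\delta)\min\{v_1,v_2\}$ on this network, where $0\le\delta\le1$, and is $\rho$-competitive for $n\ge3$ buyers, with $\rho$ finite. Then $2\delta\rho\,e^{2\delta\rho}\ge n-2$. In particular, $\delta>0$ and $\rho\ge(1-o(1))\ln n/(2\delta)$.
\end{prop}
\begin{proof}
Let $\omega$ be the supremum of the two buyers' winning probabilities over all bids. Draw the bids independently and uniformly from $[1,2]$. The expected revenue is at most $\mathbb E\sum_i(2v_i-2)\pi_i$ \cite{myerson}. The larger and the smaller of the numbers $2v_i-2\ge0$ have means $4/3$ and $2/3$, and $\mathbb E\min\{v_1,v_2\}=4/3$. Hence $\frac43(1-\delta)\le\frac43\omega+\frac23(1-\omega)$, that is, $\omega\ge1-2\delta$.

For $\delta'>\delta$, some buyer thus wins with probability greater than $1-2\delta'$ at some bids. Put $\beta=1/\rho$, $\Delta=n-2$ and $\gamma=2\delta'/\Delta$. Then $\beta\ln(\beta/\gamma)\le2\delta'$, by Lemma~\ref{lem:leaf} if $\gamma<\beta$ and trivially otherwise. Rearrange and let $\delta'\to\delta$.
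\end{proof}

\section{Ticket Diffusion Mechanism}
We now match Theorem~\ref{thm:lower}. The mechanism sells small amounts of winning probability, which we call tickets. An invitation never makes a buyer's tickets worse. When much higher bids arrive, the seller buys old tickets back so that she does not run out of probability.

The mechanism has one parameter $\Lambda\ge\Lambda_0$. Put
\[
L(x)=\max\{\Lambda,\ln x\},\qquad L_i=L(n_i),\qquad K_i=L_i^{11},\qquad c=\frac12-\kappa\,\frac{\ln\Lambda}\Lambda .
\]
The absolute constant $\kappa$ is fixed in Lemma~\ref{lem:feasible}. Then $\Lambda_0$ is a sufficiently large absolute constant, so that in particular $c>0$. All constants hidden in $O(\cdot)$ are absolute.

Buy-back prices cannot simply be tied to $v^{(2)}/\ln n$, since this number may fall when a buyer invites more people. We use the following substitute.

\begin{defn}
A \emph{witness} consists of a number $y>0$, a number $z\in\{2,4,8,\dots\}$ and two distinct buyers who bid at least $y$. Each of the two must be reachable from $s$ by an \emph{admissible path}, meaning a path with at most $z$ edges whose intermediate buyers bid at most $zy$. The \emph{budget} $R$ is the maximum of $y/L(z)^2$ over all witnesses, and is zero if there is none. Let $R_i$ be the budget after the bid of $i$ is replaced by zero. Let $R_i^-$ be the budget after her invitations are removed as well.
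\end{defn}

The maximum is attained: for each pair of buyers it is best to take $y$ equal to their lower bid and $z$ as small as possible. Clearly $R\le v^{(2)}/\Lambda^2$.

\begin{lemma}\label{lem:budget}
\begin{enumerate}
\item[(a)] $R_i$ is independent of the bid of $i$ and non-decreasing in her invitations. $R_i^-$ is independent of her action, and $R_i^-\le R$.
\item[(b)] $\max\{v_i,R_i\}=\max\{v_i,R\}$.
\item[(c)] If $0<y\le\min\{v_i,M_i\}$, then $y\le4L(h_iM_i/y)^2R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Additional invitations destroy no witness, and a witness for $R_i^-$ does not involve $i$. This gives (a). The witnesses with $y>v_i$ are the same for $R$ and $R_i$, and all others have $y/L(z)^2\le v_i$. This gives (b).

For (c), let $x=h_iM_i/y\ge1$ and choose a power of two $z\ge2$ with $x\le z\le2x$. Take $i$ and a predecessor who bids $M_i$. The intermediate buyers on shortest paths to these two are predecessors of $i$, so they bid at most $M_i\le zy$. We have a witness, and $L(z)\le2L(x)$.
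\end{proof}

For positive integers $k$ and $z$, define $A_i(k,z)$ as follows. Consider each subset of the invitations of $i$ that would give $|d_i|\ge k$ if she sent only these. In the resulting profile, take the highest bid of a buyer other than $i$ within distance $z$ of $s$. Let $A_i(k,z)$ be the minimum of these bids over all such subsets, or $\infty$ if there is no such subset. It is independent of $v_i$ and non-increasing in the invitations of $i$.

\begin{defn}[\textbf{Ticket Diffusion Mechanism} (TDM)]
Each participant $i$ holds three families of tickets.
\begin{enumerate}
\item \emph{Main tickets.} There is one for each price $q\in(U_i,M_i]$ such that $q\ge v_t/(K_iw_{ti})$ for all $t\in-d_i$. Their mass is $\dfrac c{L_i}\,\dfrac{dq}q$.
\item \emph{Financing tickets.} There is one for each price $q\in(U_i,M_i]$ such that $q\ge R_i^-$. Their mass is $\dfrac1{L(h_iM_i/q)^2}\,\dfrac{dq}q$.
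\item \emph{Quota tickets.} There is one for each triple $(k,l,z)$, where $k,l$ are positive integers and $z\in\{2,4,8,\dots\}$ satisfies $z\ge h_i$. Its price and mass are
\[
q=\max\{R_i^-,\,2^lA_i(k,z)\}\qquad\text{and}\qquad\frac1{kL(k)^2\,l^2\,(\log_2z)^2\,L(h_i)^2}.
\]
\end{enumerate}
The \emph{buy-back price} of a ticket of $i$ is
\[
\theta=\begin{cases}w_iR_i/(n_iK_i)&\text{for a main ticket},\\ R_i/(100h_i^2)&\text{for any other ticket, if }R_i>M_i,\\0&\text{otherwise.}\end{cases}
\]
A ticket is \emph{exercised} if $v_i>\max\{q,\theta\}$. Its mass is then added to $\pi_i$, and $i$ pays $q$ per unit of mass. It is \emph{bought back} if $v_i\le\theta$ and $q<\theta$, and then $i$ receives $\theta-q$ per unit of mass. All other tickets lapse.
\end{defn}

Intuitively, main tickets sell each price $q$ to the second buyer in the order who can afford it. They are not offered at prices far below the highest bid, where quota tickets collect from the highest bidder instead. Financing tickets, together with quota tickets, pay for the buy-backs.

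For example, consider the line $s,1,2$ with $v_1=v_2=1$, on which IDM earns nothing. Buyer $2$ holds main tickets at the prices in $[\Lambda^{-11},1]$ and pays $c(1-\Lambda^{-11})/\Lambda$ for them. If instead $v_1>\Lambda^{11}$, she can afford none of her main tickets. Buyer $1$ then exercises the quota tickets with $k=2$ and price $2^l<v_1$. These have a finite price only because she invited buyer $2$.

Three facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] We have $q\in(U_i,M_i]$ and $v_i\ge q$ exactly when $i$ is the second buyer in the order to bid at least $q>0$. So in each of the first two families, every price is exercised by at most one buyer.
\item[(F2)] The main prices of $i$ lie in $[M_i/(K_iw_i),M_i]$, so their mass is at most $c\ln(K_iw_i)/L_i\le1$. Her financing tickets have mass at most $\int_0^\infty\max\{\Lambda,x\}^{-2}dx=2/\Lambda$. Her quota tickets have mass $O(1/L(h_i)^2)$.
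\item[(F3)] By Lemma~\ref{lem:budget}(b), if $v_i\ge R$ and $v_i>0$, then $R_i\le v_i$ and $i$ exercises all her tickets with price below $v_i$. If $v_i<R$, then $R_i=R$. Consequently, exercising a main ticket implies $v_i\ge w_iR/(n_iK_i)$, and exercising any other ticket implies $\max\{v_i,M_i\}\ge R/(100h_i^2)$.
\end{enumerate}

We first show that TDM does not oversell the item. Call a main ticket of $i$ \emph{low} if its price is less than $R/K_i$.

\begin{lemma}\label{lem:chain}
All holders of low tickets lie in one diffusion critical sequence.
\end{lemma}
\begin{proof}
Fix two highest bidders $a$ and $b$, and let $i$ hold a low ticket with price $q$. Since $q<v^{(2)}/K_i$, neither $a$ nor $b$ lies in $-d_i\setminus C_i$. Since $U_i<q<v^{(2)}$, they do not both lie in $C_i\setminus\{i\}$, which consists of predecessors. So both lie in $d_i\cup C_i$, and one of them, say $a$, lies in $d_i$.

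Let $j$ be another holder. If $a\in d_j$, then $i,j\in C_a$. If $a\in C_j$, then $i\in C_j$. In both cases one of $i,j$ lies in the critical sequence of the other. Thus all holders lie in the critical sequence of the last one.
\end{proof}

\begin{lemma}\label{lem:feasible}
For a sufficiently large absolute constant $\kappa$, we have $\sum_i\pi_i\le1$ on every profile.
\end{lemma}
\begin{proof}
We bound the exercised mass of each family. Densities are taken with respect to $dq/q$, and (F1) lets us integrate over prices without counting any price twice. The hidden constants in this proof do not depend on $c\in(0,1/2]$.

\emph{Financing tickets.} Suppose some are exercised. By Lemma~\ref{lem:budget}(c) with $y=q$, we have $R>0$, and the density at an exercised price $q$ is at most $\min\{\Lambda^{-2},4R/q\}$. So the prices above $R$ contribute $O(\Lambda^{-2}\ln\Lambda)$.

Let $i$ be the first buyer who exercises a financing ticket, and let $V=\max\{v_i,M_i\}$. She contributes at most $2/\Lambda$. Every later buyer $j$ has $M_j\ge V$ and $h_j\ge h_i$. At prices $q<V$ their density is at most $L(V/q)^{-2}$, which contributes at most $2/\Lambda$. At prices in $[V,R]$ it is at most $L(h_i)^{-2}$, which by (F3) contributes at most $\ln(100h_i^2)/L(h_i)^2$. The total is $O(1/\Lambda)$.

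\emph{Quota tickets.} Let $i_1,i_2,\dots$ be the buyers who exercise quota tickets, in order. Since $A_i(k,z)\ge M_i$ for $z\ge h_i$, each of them has $v_i>2M_i$. Let $\nu\ge2$ and $h=h_{i_\nu}$. By (F3), and by Lemma~\ref{lem:budget}(c) with $y=M_{i_\nu}>0$,
\[
\frac{2^{\nu-2}R}{100h^2}\le2^{\nu-2}v_{i_1}\le M_{i_\nu}\le4L(h)^2R .
\]
Hence $R>0$ and $\nu=O(L(h_{i_\nu}))$. By (F2), the total is $\sum_\nu O(\max\{\Lambda,\nu\}^{-2})=O(1/\Lambda)$.

\emph{Main tickets that are not low.} If $i$ exercises a main ticket with price $q$, then $h_iM_i/q\le K_in_i^2$, and $L(K_in_i^2)\le3L_i$. Lemma~\ref{lem:budget}(c) gives $q\le36L_i^2R\le K_iR$. If the ticket is not low, then $|\ln(q/R)|\le11\ln L_i$. The total is therefore at most
\[
\int_{-\infty}^\infty\min\{1/\Lambda,e^{-|x|/11}\}\,dx=O(\ln\Lambda/\Lambda).
\]

\emph{Low tickets.} Let $i$ and $j$ be the first two buyers who exercise low tickets. If there are fewer than two, the corresponding terms below are omitted. By Lemma~\ref{lem:chain}, the densities $c/L_i,c/L_j,\dots$ of the successive buyers who exercise low tickets are non-increasing.

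Buyer $i$ contributes at most $c\ln(K_iw_i)/L_i$. By (F3), the prices in $[v_i,R]$ contribute at most $c\ln(n_iK_i/w_i)/L_i$. It remains to count the prices below $v_i$ that are exercised by $j$ or later buyers. The prices of $j$ are at least $M_j/(K_jn_j)\ge v_i/(K_jn_j)$, and hence so is $v_j$. The prices of later buyers exceed $\min\{v_i,v_j\}$, so they obey the same bound. These prices contribute at most $c\ln(K_jn_j)/L_j$. The factor $w_i$ cancels in the sum, which is
\[
c\,\frac{\ln(K_i^2n_i)}{L_i}+c\,\frac{\ln(K_jn_j)}{L_j}\le2c+O(\ln\Lambda/\Lambda).
\]

Altogether $\sum_i\pi_i\le2c+O(\ln\Lambda/\Lambda)$, which is at most $1$ when $\kappa$ is large enough.
\end{proof}

\begin{theorem}\label{thm:ic}
TDM is individually rational and incentive compatible.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:graph}(a) and~\ref{lem:budget}(a), the tickets of $i$ and their masses do not depend on her action. For each ticket, $q$ and $\theta$ are independent of her bid, $q$ is non-increasing in her invitations, and $\theta$ is non-decreasing in them. If her valuation is $v$, any bid gives her one of $0$, $v-q$ and $\theta-q$ per unit of mass. The truthful bid gives her the largest of the three. This maximum is non-negative, and it is largest when she invites all her neighbors. Integrating over her tickets proves both claims.
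\end{proof}

The next two lemmas show that the buy-backs are affordable.

\begin{lemma}\label{lem:cost}
The seller spends at most $R/20$ on buy-backs.
\end{lemma}
\begin{proof}
If a ticket of $i$ is bought back, then $v_i\le\theta<R_i$, so $R_i=R>0$ by Lemma~\ref{lem:budget}(b).

A main ticket that is bought back has $q<\theta\le R/K_i$, so it is low. By Lemma~\ref{lem:chain} and (F2), these tickets cost at most $R\sum_{i\in C_j}w_i/(n_iK_i)$ for some $j$. Group the terms by $2^\nu\le n_i<2^{\nu+1}$. Lemma~\ref{lem:graph}(c) bounds the cost by
\[
R\sum_{\nu\ge0}\frac{2(\nu+3)}{L(2^\nu)^{11}}=O(\Lambda^{-9})R\le R/60 .
\]

For the other tickets, fix a witness that attains $R$, and fix a shortest admissible path to each of its two buyers. Suppose such a ticket of $i$ is bought back. Then $R_i^-\le q<\theta<R$, so $i$ lies on one of the two paths. Also $M_i<R\le y$, so all intermediate buyers on a shortest path from $s$ to $i$ bid less than $y$. Substituting that path for the initial segment preserves admissibility. Hence $i$ is at position exactly $h_i$ on the fixed path.

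There are thus at most two such buyers at each distance. By (F2), each holds financing and quota tickets of total mass at most $1$. They cost at most $2\sum_{h\ge1}R/(100h^2)<R/30$.
\end{proof}

\begin{lemma}\label{lem:income}
The exercised financing and quota tickets collect at least $R/18$.
\end{lemma}
\begin{proof}
Assume $R>0$ and fix a witness with $R=y/L(z)^2$. Put $\lambda=L(z)$ and $l=\lceil2\lambda\rceil$, so that $2^l\ge z$. Among the buyers within distance $z$ of $s$, let $t$ be a highest bidder and let $Y$ be the second highest bid. Then $Y\ge y\ge2R$.

Case 1: $v_t\le2^lY$. Let $q\in[Y/2,Y]$ differ from all bids, and let $j$ be the second buyer to bid at least $q$. Then $h_j\le z$, $M_j\le v_t$ and $v_j>q\ge R\ge R_j^-$. By (F1) and (F3), she exercises a financing ticket at $q$. Its density is at least $1/(9\lambda^2)$, because $L(h_jM_j/q)\le L(2^{l+1}z)\le3\lambda$. These tickets collect at least $Y/(18\lambda^2)\ge R/18$.

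Case 2: $v_t>2^lY$. Then $v_t>zy$, so $t$ is not an intermediate buyer on an admissible path. One of the two buyers of the witness differs from $t$, and stays within distance $z$ whatever $t$ does. Hence $y\le A_t(1,z)\le Y$. The quota ticket $(1,l,z)$ of $t$ has a price in $[2^ly,2^lY]$, and it is exercised by (F3). Since $l\le3\lambda$ and $\log_2z\le2\lambda$, it collects at least $4^\lambda y/(36\lambda^8)\ge y\ge R$.
\end{proof}

We can now prove the revenue guarantee.

\begin{theorem}\label{thm:rev}
For every $\Lambda\ge\Lambda_0$ and every $n$, TDM is $\rho_\Lambda(n)$-competitive for $n$ buyers, where
\[
\rho_\Lambda(n)=\frac{L(n)}{c(1-1/\Lambda)}=\Bigl(2+O\Bigl(\frac{\ln\Lambda}\Lambda\Bigr)\Bigr)\max\{\Lambda,\ln n\}.
\]
It can be implemented so that, for every outcome of its coins, the seller has no deficit and every buyer who bids truthfully has non-negative utility.
\end{theorem}
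\begin{proof}
By Lemmas~\ref{lem:cost} and~\ref{lem:income}, the revenue is at least the amount collected by the exercised main tickets. So assume $Y=v^{(2)}>0$. For each $q\in(Y/\Lambda,Y)$ that differs from all bids, consider the second buyer $j$ to bid at least $q$. We have $v_j>q>R$, so she exercises a main ticket at $q$ if she holds one.

Case 1: she holds one for every such $q$. Since $L_j\le L(n)$, these tickets collect at least $c(1-1/\Lambda)Y/L(n)$, as required.

Case 2: for some such $q$ and $j$, there is $t\in-d_j$ with $v_t>K_jwq$, where $w=w_{tj}$. Then $v_t>K_jwY/\Lambda>Y$, so all buyers other than $t$ bid at most $Y$. We claim that there is a set $I$ of positive integers, each at most $\min\{n_j,|d_t|\}$, such that
\begin{itemize}
\item $\sum_{k\in I}1/k\ge1/(2w)$, and
\item for $k\in I$, buyer $j$ participates under every subset of the invitations of $t$ that gives $|d_t|\ge k$.
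\end{itemize}

If $t\notin C_j$, take $I=\{1\}$. Otherwise let $g$ follow $t$ in $C_j$, and put
\[
D=|C_j|-|C_t|,\qquad k_0=|d_t\setminus d_g|=n_g-n_t,\qquad I=\{k_0+1,\dots,k_0+D\}.
\]
Since $|d_g|\ge D$, we have $k_0+D\le|d_t|$. Since $n_j-n_g\ge D-1$, we have
\[
k_0+D\le n_j-n_t+1\le\min\{n_j,\,2(n_j-n_t)\}.
\]
This gives the first property. If a subset of the invitations of $t$ gives $|d_t|>k_0$, then some member of the original set $d_g$ participates. So $g$ participates. Then $j$ does too, because a path from $g$ to $j$ avoids $t$. This proves the claim.

Let $z$ be the least power of two with $z\ge n_j$, noting that $n_j\ge2$, and let $l=\lfloor\log_2(K_jw/\Lambda)\rfloor$. By Lemma~\ref{lem:graph}(b), $h_t\le z$, and $j$ is within distance $z$ whenever she participates. Thus $q\le A_t(k,z)\le Y$ for all $k\in I$. The quota ticket $(k,l,z)$ of $t$ therefore has a price between $K_jwY/(2\Lambda^2)$ and $K_jwY/\Lambda$, and it is exercised. Both $l$ and $\log_2z$ are at most $2L_j$, and both $L(k)$ and $L(h_t)$ are at most $L_j$. These tickets collect at least
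\[
\frac1{2w}\cdot\frac1{16L_j^8}\cdot\frac{K_jwY}{2\Lambda^2}\ge\frac{\Lambda Y}{64}\ge2Y .
\]
The buy-backs cost at most $R/20\le Y$, so the revenue is at least $Y$.

For the implementation, let $G_i$ be what $i$ pays for exercised tickets and $B_i$ what she receives for buy-backs. Let $G=\sum_iG_i$, so that $\sum_iB_i\le G$. If $G=0$, no money changes hands. Otherwise, when $i$ is drawn as the winner she pays $G_i/\pi_i\le v_i$, and each buyer $j$ receives the fraction $B_j/G$ of this payment. All expected payments are as specified, and the seller never pays out more than she receives.
\end{proof}

Choosing $\Lambda$ as a large constant depending only on $\varepsilon$ gives the factor $(2+\varepsilon)\ln n+O_\varepsilon(1)$ for all $n$ at once. If an upper bound $n$ is known, $\Lambda=\max\{\Lambda_0,\ln n\}$ gives $2\ln n+O(\ln\ln n)$. By Theorem~\ref{thm:lower}, this is optimal up to the additive term $O(\ln\ln n)$.

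We can also keep almost all of the guarantee of \cite{idm}.

\begin{corollary}\label{cor:mix}
For $0<\delta\le1$, there is an IR and IC mechanism that never runs a deficit and satisfies, on every profile with $n$ participants,
\[
\Rev\ge(1-\delta)\Rev^{\mathrm{IDM}}+\delta\,v^{(2)}/\rho_\Lambda(n).
\]
\end{corollary}
\begin{proof}
Run TDM with probability $\delta$ and IDM otherwise. IDM is IR and IC and has non-negative revenue \cite[Theorems 2 and 3]{idm}.
\end{proof}

By Proposition~\ref{prop:trade}, the resulting factor $O(\delta^{-1}\log n)$ is optimal up to a constant, and the loss $\delta$ cannot be removed.

\section{Selling Multiple Items}
Suppose now that the seller has a set $J$ of $m$ items. Each buyer reports an \emph{XOS} valuation $v_i$, that is, a maximum of non-negative additive functions on the subsets of $J$. This class contains all normalized monotone submodular valuations. In this section the seller knows an upper bound $n$ on the number of buyers, and all guarantees are in expectation.

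Let $W(X)$ be the optimal welfare of a set $X$ of buyers, and let $P$ be the set of participants. Following the idea of Micali and Valiant \cite{mv}, we use the benchmark $W^-=\min_iW(P\setminus\{i\})$. It equals $v^{(2)}$ when $m=1$. It is also at least the revenue of VCG with direct access to all buyers. Indeed, that revenue is $W(P)$ minus the sum of the non-negative utilities $W(P)-W(P\setminus\{i\})$.

The mechanism below combines TDM and buy-backs with exponential item prices as in \cite{kv} and proxy valuations as in \cite{dfk}. We make no claim about its running time.

\begin{theorem}\label{thm:xos}
For XOS valuations there is an IR and IC mechanism with $\Rev\ge W^-/O(\log(n+m))$ on every profile with at most $n$ participants.
\end{theorem}
\begin{proof}
Let $N=n+m$, and let $\rho=O(\log N)$ be the factor of TDM with $\Lambda=\max\{\Lambda_0,\ln n\}$. Put $K=100\rho N^2$ and $\lambda=4\ln K$. Let $V_i=v_i(J)$, let $Y$ be the second highest of these numbers, and let $U_i\le Y$ be the second highest among the predecessors of $i$.

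\emph{Markets.} If $U_i>0$, buyer $i$ is a member of market $g=\lfloor\log_KU_i\rfloor$. The resources of a market are the $m$ items and one private resource for each member. Each resource has a load $x\in[0,1/2]$ in that market, initially zero, and a marginal price $K^{g-1}e^{\lambda x}$. A full resource thus has price $K^{g+1}$.

The members are processed in order, and each is assigned a lottery over bundles. The lottery adds to each item the probability that it is drawn, and to the member's private resource the probability of a non-empty bundle. Its \emph{cost} is the integral of the marginal prices over the added loads. Let $X_i$ be the union of independent draws from the lotteries of the earlier members. Put $\hat v_i(S)=\mathbb E\,v_i(S\setminus X_i)$. Each item lies in $X_i$ with probability at most $1/2$, so the additive function that attains $v_i(S)$ shows that $\hat v_i(S)\ge v_i(S)/2$.

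Buyer $i$ is assigned a lottery that maximizes the expectation of $\hat v_i$ minus the cost, subject to the load limits and with a fixed tie-breaking rule. Let $\sigma_i\in[0,V_i]$ be this maximum. A buyer in no market has $\sigma_i=0$ and cost zero. To \emph{run} a market, draw a bundle $S_i$ for every member and set aside $S_i\setminus X_i$ for $i$.

\emph{Outcome.} Let $\theta_i\le Y/K$ be $1/K$ times the second highest $V_j$ with $j\ne i$. Buyer $i$ \emph{stays} if
\[
V_i/(3n)+\sigma_i/12>\theta_i,
\]
and then she pays $1/12$ of her cost. Otherwise she receives $\theta_i$. The items are allocated through the following disjoint events.
\begin{itemize}
\item With probability $1/3$, the set $J$ is sold as one item by TDM among all participants.
\item Each buyer who stays receives $J$ at no extra charge with probability $1/(3n)$.
\item Each market with a member who stays is run with probability $1/12$. The members who stay receive what is set aside for them.
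\end{itemize}

If $Y=0$, there are no markets, all $\theta_i$ are zero and $W^-=0$, so feasibility and the revenue bound are immediate. Otherwise let $g^*=\lfloor\log_KY\rfloor$. A buyer who stays has $V_i\ge Y/K$, since $V_i<Y$ implies $\theta_i=Y/K$. All but the first two buyers with $V_i\ge Y/K$ belong to market $g^*-1$ or $g^*$. So at most four markets have a member who stays, and the probabilities above sum to at most $1$.

\emph{Incentives.} The lotteries available to $i$, their costs and the distribution of $X_i$ depend only on her predecessors. The number $\theta_i$ is independent of her valuation and non-decreasing in her invitations. Apart from TDM, a truthful valuation gives her $\max\{\theta_i,V_i/(3n)+\sigma_i/12\}\ge0$, and no other reported valuation gives more. With Theorem~\ref{thm:ic}, this proves IR and IC.

\emph{Revenue.} Let $O_g$ be the set of members of market $g$ with $V_i<K^{g+1}$. The market has at most two other members, since a third would have $U_i\ge K^{g+1}$. For $i\in O_g$ and any bundle $S$, the value $\hat v_i(S)$ is at most the total final price of $S$ and her private resource. This is clear if one of these resources is full after her turn. Otherwise it holds because she could have added a little probability to $S$, and prices only rise.

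Summing over an optimal allocation among $O_g$ shows that the final prices total at least $W(O_g)/2$. The costs in a market sum to the total increase in its prices divided by $\lambda$. So they sum to at least $(W(O_g)/2-NK^{g-1})/\lambda$.

At most six buyers outside $O_{g^*-1}\cup O_{g^*}$ have $V_i\ge Y/K$. Removing a buyer with the highest $V_i$ therefore gives
\[
W^-\le W(O_{g^*-1})+W(O_{g^*})+7Y .
\]
Since $K^{g^*-1}\le Y/K$, all costs together are at least $\max\{0,W^-/2-4Y\}/\lambda$. A buyer who does not stay has cost at most $V_i\le3nY/K$ and receives at most $Y/K$. Such buyers reduce the revenue by at most $4n^2Y/K\le Y/(6\rho)$, while TDM contributes at least $Y/(3\rho)$. Hence
\[
\Rev\ge\frac Y{6\rho}+\frac{\max\{0,W^-/2-4Y\}}{12\lambda}.
\]
The first term suffices if $Y\ge W^-/16$, and the second term suffices otherwise.
\end{proof}

Theorem~\ref{thm:lower} applies when only one item has value. So the factor in Theorem~\ref{thm:xos} is optimal up to a constant whenever $m$ is polynomial in $n$.

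\section{Conclusions and Future Work}
We determined how much worst-case revenue a seller loses by having to rely on invitations. With $n$ buyers, the optimal factor against the second highest valuation is $2\ln n\pm O(\ln\ln n)$. The leading constant can be approached arbitrarily closely without any knowledge of the market. A logarithmic factor also suffices for XOS valuations when the number of buyers is bounded in advance.

Several questions remain. The constant $\Lambda_0$ is large, so our upper bounds are asymptotic, and good mechanisms for small networks are still needed. The bounds of Proposition~\ref{prop:trade} and Corollary~\ref{cor:mix} differ asymptotically by a factor of four. TDM relies on risk neutrality, and we do not know whether a lottery over deterministic IC mechanisms can reach the constant $2$. Finally, it would be interesting to remove the knowledge of $n$ from Theorem~\ref{thm:xos} and to extend it to subadditive valuations.

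\end{document}
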